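\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\Ind}{{\rm Ind}}

\begin{document}

\title{\bf Classification of Three-Generation \\ Discrete Flavor Symmetries on Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite subgroups of $U(3)$ can act on three chiral generations when the flavor symmetry is built from geometrical symmetries of a toroidal orbifold and $Z_N$ charges of localized fields, and vector-like pairs are removed by mass terms. With at most six extra dimensions every subgroup occurs, except those which agree up to phases with $\Sigma(72\times3)$, $\Sigma(216\times3)$, $\Sigma(168)$ or $\Sigma(360\times3)$. These four are excluded for all space groups and all charges. Every other group, including $T'$, $A_5$, $A_5'$ and $\Sigma(36\times3)$, is realized with any combination of its representations on the single orbifold $(S^1/Z_2)^6$, using only local mass terms. With enough extra dimensions, every finite group occurs with every spectrum.
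\end{abstract}

\newpage

\section{Introduction}

A finite flavor symmetry acts on three generations through a finite subgroup of $U(3)$. Many of these subgroups have been applied to quark and lepton mixing. (For reviews see \cite{AF,Ishimori,GL}.) One would like to know which of them can have an origin in extra dimensions.

Permutations of orbifold fixed points provide such an origin. They give $A_4$ on $T^2/Z_2$ \cite{AFL}, and the groups available on all $T^2/Z_N$ were listed in \cite{ABL}, where irreducible representations are selected by imposing relations among brane fields. In heterotic models, permutations combine with string selection rules \cite{KNPRR}. The resulting groups have been catalogued for Abelian orbifolds \cite{OPR}, and recently for all 331 non-Abelian geometries with ${\cal N}=1$ supersymmetry \cite{HLPR}. These works start from a geometry and compute its flavor group.

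The work closest to ours is that of Abe, Choi, Kobayashi, Ohki and Sakai \cite{ACKOS}. They allowed arbitrary $Z_N$ charges on the fixed points of $S^1/Z_2$ and $T^2/Z_3$, and obtained $D_N$, $\Sigma(2N^2)$, $\Delta(3N^2)$, $\Delta(6N^2)$, $\Sigma(3N^3)$ and related groups. They also proposed removing unwanted fields by invariant mass terms. This gave arbitrary spectra for $S_3$, $S_4$ and $D_N$ with odd $N$, while constraints remained for groups such as $A_4$. Each group obtained there has an Abelian normal subgroup with quotient in $S_3$, so that $T'$, $A_5$ and $\Sigma(36\times3)$ are out of reach.

Here we find the full range of this mechanism. Consider any toroidal orbifold $\mathbb R^d/S$ with space group $S$. A {\it locus} is the subspace $X\subset\mathbb R^d$ fixed by a finite subgroup of $S$, taken modulo $S$. Thus fixed points, fixed tori, boundaries and the bulk are loci. A {\it geometrical symmetry} is a Euclidean motion normalizing $S$, taken modulo $S$. We use the following rules, which extend those of \cite{ACKOS} to a general orbifold.
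\begin{enumerate}
\item A finite flavor group $G$ acts on the orbifold by geometrical symmetries. The kernel $A$ of this action is Abelian, i.e.\ a product of $Z_N$ symmetries. We write $P=G/A$.
\item A multiplet consists of one complex 4D field $\phi_X$ for each locus $X$ in a $G$-orbit. An element $g$ sends $\phi_X$ to $\phi_{gX}$ times a phase. Any number of multiplets may be introduced.
\item Fields with conjugate gauge charges may be paired by $G$-invariant mass terms.
\end{enumerate}
Hence $G$ acts as a subgroup of a group generated by geometrical permutations and diagonal $Z_N$ rotations, just as $Q_N\subset\Sigma(2N^2)$ does in \cite{ACKOS}. Bulk fields are singlets.

By rule 2, a multiplet is an induced representation $\Ind_{G_X}^G\chi$, where $G_X$ is the stabilizer of $X$ and $\chi$ is a one-dimensional character of $G_X$. Let the fields in a given complex gauge representation form $\Phi_+$, and those in the conjugate one form $\Phi_-^*$. The mass matrix is a $G$-map $m:\Phi_+\to\Phi_-$, and $\ker m-{\rm coker}\,m=\Phi_+-\Phi_-$. We say that a representation ${\bf r}$ is {\it realized} if one can arrange $\ker m={\bf r}$ and ${\rm coker}\,m=0$. By complete reducibility this is possible if and only if, as an equality of characters,
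\begin{equation}\label{eq:crit}
{\bf r}=\sum_i n_i\,\Ind_{G_{X_i}}^G\chi_i ,\qquad n_i\in\mathbb Z .
\end{equation}
This property is preserved by sums, differences, complex conjugation, multiplication by singlets and restriction to subgroups.

The finite subgroups $G\subset U(3)$ fall into the five classes of Table \ref{tab:main} \cite{Blichfeldt,GL}. We call $G$ {\it exceptional} if it is in the last class, i.e.\ if it agrees up to overall phases with $\Sigma(72\times3)$, $\Sigma(216\times3)$, $\Sigma(168)$ or $\Sigma(360\times3)$. We prove the following.
\begin{itemize}
\item[(A)] If $G$ is not exceptional, it acts on $(S^1/Z_2)^6$ in such a way that every representation of $G$ is realized. Mass terms are needed only between fields whose loci intersect.
\item[(B)] If, in addition, $G$ is not in the class of $A_5'$, every representation is also realized on $T^6/Z_2$, where all fixed points are isolated.
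\item[(C)] If $G$ is exceptional, its defining triplet is not realized on any toroidal orbifold with $d\le6$. This remains true if the heavy fields transform under a larger finite group having $G$ as a quotient.
\item[(D)] The bound in (C) cannot be raised, because the triplet of $\Sigma(72\times3)$ is realized for $d=7$. Every representation of an arbitrary finite group is realized on some $T^d/Z_2$.
\end{itemize}
In particular, three generations in the defining representation of $G\subset U(3)$ can be obtained with $d\le 6$ if and only if $G$ is not exceptional.

\begin{table}[t]
\begin{center}
{\small
\begin{tabular}{|c|c|c|c|} \hline
Class & $P$ & Examples & Result \\ \hline\hline
monomial & subgroup of $S_3$ & $D_N$, $Q_N$, $\Sigma(2N^2)$, $T_7$, & (A), (B) \\
 & & $\Delta(3N^2)$, $\Delta(6N^2)$, $\Sigma(3N^3)$ & \\ \hline
${\bf 2}+{\bf 1}$ & $A_4$, $S_4$ & $T'$, $O'$ & (A), (B) \\ \hline
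${\bf 2}+{\bf 1}$ & $A_5$ & $A_5'$ & (A) \\ \hline
primitive ${\bf 3}$ & $A_5$, $\Sigma(36)$ & $A_5$, $\Sigma(36\times3)$ & (A), (B) \\ \hline
primitive ${\bf 3}$ & $\Sigma(72)$, $\Sigma(216)$, & $\Sigma(72\times3)$, $\Sigma(216\times3)$, & (C) \\
 & $\Sigma(168)$, $\Sigma(360)$ & $\Sigma(168)$, $\Sigma(360\times3)$ & \\ \hline
\end{tabular}}
\end{center}
\caption{Finite subgroups of $U(3)$. In the first row $A$ is the diagonal subgroup. In the other rows it consists of the elements which are scalar on each irreducible block. $T'$, $O'$ and $A_5'$ are the binary polyhedral groups.}
\label{tab:main}
\end{table}

As in \cite{ACKOS}, we work in the 4D effective theory. Statement (C) refers to the three rules above. It does not cover modular symmetries, which can act on three generations through exceptional groups \cite{NRV,KKU}. Nor does it cover permutations that are not isometries, or non-Abelian rotations among several fields on one locus.

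We prove (A) and (B) in section 2, (C) in section 3 and (D) in section 4. Section 5 contains our conclusions. Throughout, $\omega=e^{2\pi i/3}$.

\section{$T^6/Z_2$ and $(S^1/Z_2)^6$ orbifolds}

Take the cubic torus $y_i\sim y_i+4$ $(i=1,\dots,6)$. Dividing by the six reflections $y_i\to2-y_i$ gives $(S^1/Z_2)^6$. This is the cube $[-1,1]^6$, and its loci are the bulk and the intersections of the twelve walls $y_i=\pm1$. Dividing only by the product of the six reflections gives $T^6/Z_2$, with the 64 fixed points $(\pm1,\dots,\pm1)$. Signed permutations of the $y_i$ are geometrical symmetries of both orbifolds.

A subset $I\subset\{1,\dots,6\}$ labels a locus of each orbifold. On the cube it is the face with $y_i=1$ for $i\in I$. On $T^6/Z_2$ it is the point with $y_i=1$ for $i\in I$ and $y_i=-1$ otherwise. When $P$ acts by permutations without signs, both loci have the same stabilizer as $I$, and we can treat the two orbifolds together. In that case the point $(1,\dots,1)$ is invariant and can carry any singlet, so that no bulk field is needed.

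\subsection{$D_N$, $\Sigma(2N^2)$, $\Delta(3N^2)$ and $\Delta(6N^2)$}\label{sec:mono}

We begin with an observation valid for any $G$ and any orbifold. Brauer's induction theorem \cite[Ch.~8]{Isaacs} writes the trivial character of $P$ as $\sum_in_i\Ind_{P_i}^P\psi_i$, with integers $n_i$ and nilpotent subgroups $P_i$. Let $G_i\subset G$ be the preimage of $P_i$. Multiplying by ${\bf r}$ gives
\begin{equation}
{\bf r}=\sum_in_i\,\Ind_{G_i}^G\big(\psi_i\otimes{\bf r}|_{G_i}\big).
\end{equation}
Since $G_i/A$ is nilpotent, each irreducible representation of $G_i$ is induced from a representation of a subgroup containing $A$ whose restriction to $A$ is irreducible \cite[Thm.~6.22]{Isaacs}. The inducing representation is one-dimensional because $A$ is Abelian. Comparing with Eq.~(\ref{eq:crit}), we conclude that {\it every representation is realized if every nilpotent subgroup of $P$ is the stabilizer of a locus.}

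Now let $G\subset U(3)$ be monomial, so that $P\subset S_3$. Label the six coordinates by the elements of $S_3$, and let $P$ act by left multiplication. Each subgroup of $P$, regarded as a subset $I$, is its own stabilizer. Thus every representation of $G$ is realized. This includes a single ${\bf 1}'$ of $A_4$, all four doublets of $\Delta(54)$, and the sextets of $\Delta(6N^2)$.

\subsection{$T'$, $O'$ and $A_5'$}\label{sec:poly}

In all remaining classes $A$ is central, and it suffices to study one group for each $P$ and each block structure. To see this, note that $A$ acts on an irreducible representation or a multiplet by a single character $\lambda$. For irreducible ${\bf r}$ we may drop from Eq.~(\ref{eq:crit}) all terms with a different $\lambda$. What remains is an identity among projective representations of $P$ with a common factor set, and its validity depends only on the cohomology class of that factor set. Every $\lambda$ is a product of powers of the characters by which $A$ acts on $\mathbb C^3$. The class is therefore a power of that of the defining doublet or triplet. All such classes already occur for
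\begin{equation}
G=T',\quad O',\quad A_5',\quad A_5,\quad \Sigma(36\times3).
\end{equation}

Let $G=O'$ or $A_5'$ in $SU(2)$ act on the octahedron or the icosahedron, respectively. The stabilizer of a vertex, an edge or a face consists of rotations about its outward axis, by angles $\theta$ defined modulo $4\pi$. For $j\in\frac12\mathbb Z$, denote by ${\cal V}_j$, ${\cal E}_j$ and ${\cal F}_j$ the representations induced from the character $e^{ij\theta}$ of these three stabilizers.

An element $g\neq\pm1$ with angle $\theta$ fixes exactly one opposite pair of vertices, edges or faces. This pair contributes $2\cos j\theta$ to the character of ${\cal V}_j$, ${\cal E}_j$ or ${\cal F}_j$. For edges, $\theta$ is an odd multiple of $\pi$, and $\cos(j+1)\theta=-\cos j\theta$. Hence ${\cal V}_j+{\cal F}_j-{\cal E}_{j+1}$ has the character $2\cos j\theta$. Euler's formula shows that this also holds at $g=\pm1$. Writing $[j]$ for the spin $j$ representation restricted to $G$, with $[-\frac12]=0$, we obtain
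\begin{equation}\label{eq:euler}
[j]-[j-1]={\cal V}_j+{\cal F}_j-{\cal E}_{j+1},\qquad j\ge\tfrac12 .
\end{equation}
The use of cell decompositions to produce such identities is known from explicit Brauer induction \cite{Snaith,Symonds}.

It remains to place the polyhedra on the orbifold. For $O'$, label the six coordinates by the vertices of the octahedron, and let $S_4$ permute them. Vertices, edges and faces become subsets $I$ with one, two and three elements. For $A_5'$, label the walls $y_i=\pm1$ of the cube by the twelve vertices $\pm v_i$ of the icosahedron. Then $A_5$ acts by signed permutations. Vertices, edges and faces become intersections of one, two and three walls. In both cases the stabilizers are the required ones. Starting from the singlet $[0]$, Eq.~(\ref{eq:euler}) realizes every $[j]$. For instance, the doublet of $A_5'$ is the light remainder of $12+20$ fields and $30$ conjugate fields.

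The $[j]$ give all irreducible representations.
\begin{itemize}
\item Those of $T'\subset O'$ are $[0]$, $[\frac12]$ and $[1]$ times singlets.
\item Those of $O'$ are $[0],\dots,[\frac32]$ times singlets, and the doublet $[2]-[1]\otimes{\bf 1}'$.
\item Those of $A_5'$ are $[0],\dots,[\frac52]$, together with ${\bf 2}'=[\frac72]-[\frac52]$, ${\bf 4}=[4]-[2]$ and ${\bf 3}'=[3]-{\bf 4}$.
\end{itemize}
Thus every representation of $T'$ and $O'$ is realized on both orbifolds, and every representation of $A_5'$ is realized on $(S^1/Z_2)^6$.

\subsection{$A_5$}

Integer values of $j$ in Eq.~(\ref{eq:euler}) realize every representation of $A_5$ on $(S^1/Z_2)^6$. Let us show that the isolated fixed points of $T^6/Z_2$ also suffice.

We use the same signed permutations. If $n$ points to a vertex or a face center of the icosahedron, no product $n\cdot v_i$ vanishes, and $y_i={\rm sign}(n\cdot v_i)$ is a fixed point. Its stabilizer contains the $Z_5$ or $Z_3$ rotations about $n$. It also fixes the vector $\sum_iy_iv_i$, which has a positive product with $n$, so it contains nothing else. Therefore ${\cal V}_j$ and ${\cal F}_j$ are multiplets on 12 and 20 fixed points. Frobenius reciprocity gives
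\begin{eqnarray}
{\cal V}_0={\bf 1}+{\bf 3}+{\bf 3}'+{\bf 5}, &\quad& {\cal V}_1={\bf 3}+{\bf 4}+{\bf 5},\nonumber\\
{\cal V}_2={\bf 3}'+{\bf 4}+{\bf 5}, && {\cal F}_1={\bf 3}+{\bf 3}'+{\bf 4}+{\bf 5}+{\bf 5}.
\end{eqnarray}
With a trivial singlet from the bulk, these relations can be inverted:
\begin{eqnarray}
{\bf 3}={\cal V}_0+{\cal V}_1-{\cal F}_1-{\bf 1}, &\quad& {\bf 4}={\cal V}_1+{\cal V}_2-{\cal F}_1,\nonumber\\
{\bf 3}'={\cal V}_0+{\cal V}_2-{\cal F}_1-{\bf 1}, && {\bf 5}={\cal V}_1-{\bf 3}-{\bf 4}.
\end{eqnarray}
Hence any $A_5$ spectrum is realized on $T^6/Z_2$.

\subsection{$\Sigma(36\times3)$}\label{sec:36}

This group is generated by
\begin{equation}
a=\begin{pmatrix}1&0&0\\0&\omega&0\\0&0&\omega^2\end{pmatrix},\qquad
t=\frac{1}{i\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix}.
\end{equation}
Its irreducible representations are four singlets ${\bf 1}_k$ with $t=i^k$, the triplets ${\bf 3}_k={\bf 3}\otimes{\bf 1}_k$ and their conjugates, and two quartets ${\bf 4}$ and ${\bf 4}'$ on which the center acts trivially. We let $P=(Z_3\times Z_3)\rtimes Z_4$ permute the coordinates by
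\begin{equation}
a\to(456),\qquad t\to(14)(2536).
\end{equation}
The subset $\{1,4\}$ has stabilizer $\langle t\rangle$ in $P$ and an orbit of nine loci. The subset $\{1\}$ has stabilizer $\langle a,t^2\rangle\simeq S_3$ and an orbit of six loci.

On both orbits, let the central element $\omega$ act as $\omega$, and let the displayed generators of the stabilizer act trivially. On ${\bf 3}_k$, the eigenvalues of $t$ are $i^k(1,i,-i)$, and the $a$-invariant vector has $t^2=-(-1)^k$. Frobenius reciprocity then gives the two multiplets
\begin{equation}
{\bf 9}={\bf 3}_0+{\bf 3}_1+{\bf 3}_3,\qquad {\bf 6}={\bf 3}_1+{\bf 3}_3 .
\end{equation}
Thus nine fields and six conjugate fields leave exactly three generations in ${\bf 3}_0$. The other triplets follow by conjugation and multiplication by singlets. With trivial phases the two orbits carry ${\bf 1}_0+{\bf 4}+{\bf 4}'$ and ${\bf 1}_0+{\bf 1}_2+{\bf 4}$, which yield both quartets. This completes the proof of (B), and of (A) apart from locality.

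\subsection{Local mass terms}

Call a $G$-map between multiplets local if it connects only fields on intersecting loci. When $P$ acts without signs, every face of the cube that we have used contains the corner $(1,\dots,1)$, and all maps are local.

Only the case $P=A_5$ remains. Fix a wall $w$. Its stabilizer $G_w$ is Abelian, because $A$ is central and $G_w/A\simeq Z_5$. The sum of $\Ind_{G_w}^G\chi$ over all $\chi$ is therefore the regular representation $\mathbb C[G]$, with the basis vector $e_g$ located on the wall $gw$.

Each orbit we have used contains a locus $X$ meeting $w$. The assignment
\begin{equation}
\phi_X\ \to\ \sum_{h\in G_X}\chi(h)^{-1}e_h
\end{equation}
defines a local embedding of $\Ind_{G_X}^G\chi$ into $\mathbb C[G]$. A multiple of its adjoint is a local left inverse. So any $G$-map between two multiplets is a $G$-map of $\mathbb C[G]$ preceded and followed by local maps.

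A $G$-map of $\mathbb C[G]$ is a combination of right multiplications $e_g\to e_{gh}$. Such a multiplication is local unless $hw$ is the wall opposite to $w$. In that case it is a product of two local ones, as we see by writing $h=h_1h_2$ with $h_1w$ not parallel to $w$. Hence every mass matrix is a sum of products of local maps.

Finally, a term $\bar\phi\,m_2m_1\phi$ results from integrating out a heavy pair $\psi,\bar\psi$ in
\begin{equation}
\bar\phi\,m_2\psi+\bar\psi\,m_1\phi-\bar\psi\psi ,
\end{equation}
in units of the heavy mass. The enlarged mass matrix has the same kernel and cokernel as the original one, as representations. Repeating this step makes all mass terms local, and (A) follows.

\section{General orbifolds with $d\le6$}

Suppose that a finite group $G$ obeys our rules on $\mathbb R^d/S$ with $d\le6$, and realizes a triplet whose image in $U(3)$ is exceptional. The triplet need not be faithful. Let $\Sigma$ be its image modulo phases. We shall derive a contradiction.

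Since the triplet is primitive, the Abelian normal subgroup $A$ acts on it by scalars. Let $\Gamma$ be the group of all Euclidean motions representing elements of $P$. It is a space group, and we have a surjection
\begin{equation}
f:\Gamma\to\Sigma,\qquad S\subset\ker f .
\end{equation}
We denote by $\Lambda$ and $\Pi$ the lattice and the point group of $\Gamma$, and by $K$ the point group of $\ker f$. We put $V=\Lambda\otimes\mathbb Q$.

For a fixed subspace $X$, let $\Gamma_X$ be its stabilizer and $\Sigma_X=f(\Gamma_X)$. Let $L$ be the group of all elements of $\ker f$ which fix $X$ pointwise. It is normal in $\Gamma_X$, and its fixed set is $X$. We identify $L$ with its linear part in $K$, so that $X$ extends along the subspace $V^L$ of $L$-invariant vectors. From now on we regard $X$ as a locus of $\mathbb R^d/\ker f$, on which $\Sigma$ acts with the stabilizers $\Sigma_X$.

Let $N\subset G$ be the subgroup acting on the triplet by scalars, through a character $\lambda$. The part of $\Ind_{G_X}^G\chi$ on which $N$ acts by $\lambda$ is $\Ind_{G_XN}^G(\chi\lambda)$ if $\chi=\lambda$ on $G_X\cap N$, and is zero otherwise. Taking this part of Eq.~(\ref{eq:crit}) gives an identity among projective representations of $\Sigma$. With hats denoting full preimages in $SU(3)$, it reads
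\begin{equation}\label{eq:hat}
{\bf 3}=\sum_in_i\,\Ind_{\hat\Sigma_{X_i}}^{\hat\Sigma}\chi_i,\qquad \chi_i(\omega)=\omega .
\end{equation}

We use three known results. Here $W$ denotes a Weyl group, and $\pm$ indicates that $-1$ is adjoined.
\begin{itemize}
\item[(F1)] Every irreducible finite subgroup of $GL(n,\mathbb Q)$, $2\le n\le6$, is conjugate to a subgroup of a group in Table \ref{tab:max} \cite{Dade,PP,NP}.
\item[(F2)] The group $\pm W(E_6)$ has the simple normal subgroup $U_4(2)$ of index 4 and order $2^63^45$. The maximal subgroups of $U_4(2)$ are $Z_2^4\rtimes A_5$, $S_6$, a group of order 576, and two groups of order 648, each with a normal subgroup of order 27. The irreducible representations of $A_6$ of dimension at most 6 are the trivial one and two quintets, each contained in a permutation representation on six objects. The faithful irreducible representations of its double cover have dimensions 4, 8 and 10 \cite{ATLAS}.
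\item[(F3)] A finite 3-subgroup of $GL(6,\mathbb Q)$ embeds in $Z_3\wr Z_3$ \cite{SerreBounds}. Consequently it is $1$, $Z_3$, $Z_9$ or $\Delta(27)$, or it has a characteristic subgroup $Z_3^2$ or $Z_3^3$ of index at most 3.
\end{itemize}

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|l|} \hline
$n$ & Groups \\ \hline\hline
2 & $W(B_2)$, $W(G_2)$ \\
3 & $W(B_3)$ \\
4 & $W(F_4)$, $W(G_2)\wr S_2$, $\pm S_5$ \\
5 & $W(B_5)$, $\pm S_6$ \\
6 & $W(B_6)$, $W(G_2)\wr S_3$, $\pm W(E_6)$, $\pm S_7$, $\pm PGL(2,7)$, $\pm S_5$ \\ \hline
\end{tabular}
\end{center}
\caption{Maximal irreducible finite subgroups of $GL(n,\mathbb Q)$.}
\label{tab:max}
\end{table}

\subsection{$\Sigma(168)$ and $\Sigma(360\times3)$}

Here $\Sigma$ is $PSL(2,7)$ or $A_6$, and we put $p=7$ or $p=5$, respectively. Both groups are simple, so $f(\Lambda)=1$ and $\Pi/K\simeq\Sigma$.

The subgroups of $PSL(2,7)$ properly containing $Z_7$ are $Z_7\rtimes Z_3$ and the whole group. Those of $A_6$ properly containing $Z_5$ are $D_5$, $A_5$ and $A_6$. In each of them, and in its preimage in $SU(3)$, an element $g$ of order $p$ is conjugate to another power of itself. All one-dimensional characters then have $\chi(g)=1$.

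If no $\Sigma_X$ were equal to $Z_p$, the right-hand side of Eq.~(\ref{eq:hat}) would thus have an integer trace on $g$. But the trace in the triplet is $(-1\pm\sqrt{-7})/2$ or $(1\pm\sqrt5)/2$. So we need a locus with $\Sigma_X\simeq Z_p$. We show that there is none.

\paragraph{$\Sigma=PSL(2,7)$.}
An element of order 7 forces $d=6$ and acts irreducibly on $V$. By (F1), $\Pi$ lies in $\pm S_7$ or $\pm PGL(2,7)$. A subgroup of $S_7$ or $PGL(2,7)$ with quotient $PSL(2,7)$ is itself $PSL(2,7)$. Hence $K\subset\{\pm1\}$, and the only possible loci besides the bulk are the 64 fixed points of $-1$.

An element $g$ of order 7 fixes at most one of these points. Indeed, the difference of two such points is annihilated by 2 and by $1-g$, and hence also by $\det(1-g)=7$. A point fixed by $g$ is therefore fixed by the normalizer $Z_7\rtimes Z_3$. This excludes $\Sigma(168)$.

\paragraph{$\Sigma=A_6$.}
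We first find a subgroup $A_6\subset\Pi$. On some irreducible summand of $V$, the image of $\Pi$ has the composition factor $A_6$. By (F1), $\Pi$ lies in $\pm S_6\times\{\pm1\}$, $\pm S_7$, $\pm W(E_6)$ or $W(B_6)$.

In the first three cases, the intersection of $\Pi$ with $A_6$, $A_7$ or $U_4(2)$ has the composition factor $A_6$. It is then $A_6$ or, by (F2), possibly $S_6$. In the last case, the diagonal sign changes in $\Pi$ form a group invariant under even permutations. If this group contains all even sign changes, then $\Pi\supset Z_2^5\rtimes A_6$. Otherwise it lies in $\{\pm1\}$, and $\Pi$ contains $A_6$ or its double cover with center $-1$. The latter is impossible in six dimensions by (F2).

Since 25 does not divide $|\Pi|$, the order of $K$ is prime to 5, and $f$ is injective on this $A_6$. Under it, $V$ is ${\bf 5}$ or ${\bf 5}+{\bf 1}$. There is thus a subgroup $B\simeq A_5$ with $V=V_4\oplus V^B$, where $V_4$ is the quartet. Choose $g\in B$ of order 5 and an involution $s\in B$ with $sgs=g^{-1}$. Then $V^g=V^B$, and $g$ is irreducible on $V_4$. Every $g$-invariant subspace of $V$ is therefore $B$-invariant.

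Next we show that $s$ fixes every fixed point of $g$ on the torus $\mathbb R^d/\Lambda$. On the quotient of this torus by the subtorus along $V_4$, the group $B$ acts by translations, and hence trivially. So $B$ preserves each four-dimensional fiber. In a fiber, $g$ has $\det(1-g)|_{V_4}=5$ fixed points, and $s$ fixes at least one of them. Take that point as the origin.

The components of the fixed set of $g$ are now counted by the 5-group $H^1(\langle g\rangle,\Lambda)$. The quintet of $A_6$ has 5-defect zero. Over the 5-adic integers, $\Lambda$ is therefore the direct sum of a projective module and possibly a trivial one \cite[\S16.4]{Serre}, and this cohomology group vanishes. The fixed set of $g$ is thus the subtorus along $V^g$, on which $s$ acts trivially.

Finally, let $|\Sigma_X|$ be divisible by 5. After moving $X$ by an element of $\Gamma$, we may assume that $\Gamma_X$ contains a motion $y\to gy+\ell$ with $\ell\in\Lambda$. Put $e=\frac15\sum_{k=0}^4g^k$ and $u=e\ell$. The fifth power of this motion is the translation by $5u$, so $5u\in\Lambda\cap V^L$. The vector $\mu=\sum_{h\in L}h\ell$ also lies in $\Lambda\cap V^L$. Because $g$ normalizes $L$, it satisfies $e\mu=|L|u$.

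As $|L|$ is prime to 5, an integer combination $\nu$ of $5u$ and $\mu$ has $e\nu=u$. Then $y\to gy+\ell-\nu$ is an element of $\Gamma_X$ of order 5, and it fixes a point of $X$. By the preceding step, a lift of $s$ to $\Gamma$ fixes the same point. This lift preserves $V^L$, and hence $X$. Therefore $\Sigma_X\supset D_5$, which excludes $\Sigma(360\times3)$.

\subsection{$\Sigma(72\times3)$ and $\Sigma(216\times3)$}\label{sec:72}

Since $\Sigma(72)\subset\Sigma(216)$ and realizations restrict to subgroups, it is enough to take
\begin{equation}
\Sigma=\Sigma(72)=M\rtimes Q,\qquad M=Z_3\times Z_3,
\end{equation}
where $Q$ is the quaternion group of order 8. Each element of order 4 acts irreducibly on $M$, with square $-1$. Distinct conjugates of $Q$ intersect trivially, and every nontrivial normal subgroup of $\Sigma$ contains $M$.

No term of Eq.~(\ref{eq:hat}) can have $\Sigma_X\supset M$, because $\omega$ is a commutator in $\hat M=\Delta(27)$. We claim that loci of both of the following types are needed:
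\begin{equation}
\mbox{type I: }\ \Sigma_X\simeq Z_4,\qquad\qquad \mbox{type II: }\ |\Sigma_X\cap M|=3 .
\end{equation}
Without type II, every term would have a dimension divisible by 9.

For type I, lift $Q$ to $SU(3)$ and restrict Eq.~(\ref{eq:hat}) to it. The triplet contains the doublet of $Q$ once. Each term on the right becomes a sum of representations induced from one-dimensional characters of the intersections of $Q$ with conjugates of $\Sigma_{X_i}$. By Frobenius reciprocity, such a representation contains the doublet an even number of times unless the intersection is $Z_4$. Thus some stabilizer not containing $M$ meets $Q$ in $Z_4$. By irreducibility it meets $M$ trivially, so it lies in a conjugate of $Q$. That conjugate must be $Q$ itself, and the stabilizer is $Z_4$.

An orbit of type I has 18 loci. A stabilizer of type II has no element of order 4, so its order is at most 6 and its orbit has at least 12 loci.

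Two further remarks will be useful.
\begin{itemize}
\item[(i)] No subgroup of $W(B_3)$ or $W(G_2)\wr S_3$ has the quotient $Q$. The reason is that the Sylow 2-subgroups of these groups have an elementary Abelian subgroup of index 2, while $Q$ does not.
\item[(ii)] If $R\simeq\Delta(27)$ acts faithfully on $V$, then $V=\mathbb Q(\omega)^3$, and the center $Z$ of $R$ is generated by the scalar $\omega$. The elements of finite order centralizing $R$ are $\pm\omega^k$. An automorphism of $R$ which is trivial on $R/Z$ is inner. Hence, if $R$ is normal in $\Pi$, the elements of $\Pi$ acting trivially on $R/Z$ lie in $\pm R$. Moreover, $R$ acts nontrivially on $\Lambda'/(1-\omega)\Lambda'\simeq\mathbb F_3^3$ for every invariant lattice $\Lambda'$. Otherwise the commutator $\omega$ would equal 1 modulo $(1-\omega)^2$.
\end{itemize}

We now show that the two types never occur together. The Abelian normal subgroup $f(\Lambda)$ is either trivial or $M$.

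\paragraph{Case 1: $f(\Lambda)=1$.}
Now $f$ is defined on $\Pi$, with kernel $K$. A Sylow 3-subgroup $R\subset\Pi$ maps onto $M$, and its normalizer maps onto $\Sigma$ by the Frattini argument.

Suppose that $R$ has a characteristic elementary Abelian subgroup $E$ of index at most 3. Then $f(E)$ is nontrivial and normal, so $f(E)=M$. The normalizer of $R$ permutes the nontrivial characters of $E$ occurring in $V\otimes\mathbb C$, which form at most three conjugate pairs. It therefore acts on $E$ through a subgroup of $W(B_3)$. Since it acts on $M$ through $Q$, this contradicts (i). By (F3), $R\simeq\Delta(27)$, and $K\cap R=Z$.

By (F1) and (i), $\Pi\subset\pm W(E_6)$. The group $\Pi\cap U_4(2)$ has a Sylow 3-subgroup of order 27, so by (F2) it lies in a maximal subgroup of order 648. The normal subgroup of order 27 of the latter meets $R$ in at least nine elements. The largest normal 3-subgroup of $\Pi$ thus has order at least 9. It maps onto $M=R/Z$, and therefore equals $R$.

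So $R$ is normal in $\Pi$. The group $K$ acts trivially on $R/Z$, and (ii) gives $K=\langle\omega\rangle$ or $\langle-\omega\rangle$. The orbifold $\mathbb R^6/\ker f$ is then $T^6/Z_3$ or $T^6/Z_6$ with a scalar twist.

On $T^6/Z_3$ there are 27 fixed points, whereas the two types require at least $18+12$.

On $T^6/Z_6$ there are one $Z_6$ point, 13 $Z_3$ points and 21 $Z_2$ points. With the $Z_6$ point as the origin, the 21 points are the lines of $\frac12\Lambda/\Lambda\simeq\mathbb F_4^3$. None of them is fixed by $M$, since the commutator $\omega$ would act trivially on an $R$-invariant line. An orbit of type I would have to consist of 18 of these points. The group $\Sigma$ would then permute the other three, with $M$ in the kernel of this action. This is a contradiction.

\paragraph{Case 2: $f(\Lambda)=M$.}
Now $K$ is the kernel of the action $\Pi\to Q$ on $M$. Summing a lattice vector over a group gives the following property.
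\begin{itemize}
\item[$(*)$] Let $\Lambda'\subset\Lambda$ be $\Pi$-invariant with $f(\Lambda')=M$. If a subgroup of $K$ acts on $\Lambda'$ as a group of order prime to 3, its invariant vectors in $\Lambda'$ still map onto $M$.
\end{itemize}

Let $J$ be a Sylow 2-subgroup of $\Pi$. By $(*)$, the group $Q=J/(J\cap K)$ acts faithfully on $V^{J\cap K}$. A faithful rational representation of $Q$ contains the four-dimensional irreducible one, which we call $H$. Thus $V=H\oplus U$ under $J$, where $\dim U\le2$ and $J\cap K$ acts trivially on $H$. Decompose $V=V_1\oplus V_2$ under $\Pi$, with $V_1\supset H$ irreducible and $\dim V_2\le2$.

On $V_2$, the group $\Pi$ acts as a cyclic or dihedral group, which has no quotient $Q$. This gives a second property.
\begin{itemize}
\item[$(**)$] If $\Gamma$ acts on a group through its linear action on $V_2$, that group has no $\Gamma$-equivariant homomorphism onto $M$.
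\end{itemize}
Applying it to $\Lambda/(\Lambda\cap V_1)$, we find $f(\Lambda\cap V_1)=M$. The images $\Pi_1$ and $K_1$ of $\Pi$ and $K$ in $GL(V_1)$ therefore satisfy $\Pi_1/K_1\simeq Q$.

A Sylow 2-subgroup of $K_1$ is trivial on $H$ and faithful on a complement of dimension at most 2. The subgroup of $K_1$ with determinant one thus has cyclic Sylow 2-subgroups, and $K_1$ is solvable. Its largest nilpotent normal subgroup $R$ consequently contains its own centralizer in $K_1$. By $(*)$ and the irreducibility of $V_1$, no nontrivial subgroup of $K_1$ of order prime to 3 is normal in $\Pi_1$. So $R$ is a 3-group.

If $R$ had a characteristic subgroup $Z_3^2$ or $Z_3^3$, its isotypic components in $V_1$ would be at least two in number, of even dimension, and permuted transitively. They would be planes, and $\Pi_1$ would embed in $W(G_2)\wr S_3$, contrary to (i). If $R\simeq Z_9$, then $V_1=\mathbb Q(e^{2\pi i/9})$ and $|\Pi_1|$ divides $18\cdot6$, which is not a multiple of 8. By (F3), two possibilities remain.

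\paragraph{Case 2a: $|R|\le3$.}
Here $|K_1/R|\le2$, so $\Pi_1$ is generated by $R$ and the image of $J$. Choose $x,x'\in J$ mapping to generators of $Q$. On $U$, the elements $x$, $x'$ and $xx'$ lie in a group of order at most 8 that embeds in $W(B_2)$, and they cannot all have order 4. The square of one of them is thus $-1$ on $H$ and $+1$ on $U$. Being a square, it centralizes $R$. Hence $H$ is invariant under $\Pi_1$, which gives $V_1=H$ and $K_1=R$.

Write $\mathbb R^d=E_1\times E_2$ along $V_1\oplus V_2$. The group $\Gamma$ acts on each factor. Let $\Gamma_0$ be the kernel of its action on $E_1$. We have $f(\Gamma_0)\subset M$. Applying $(**)$ first to $\Gamma_0\cap\Lambda$ and then to $\Gamma_0/(\Gamma_0\cap\Lambda)$ shows that $f(\Gamma_0)=1$.

Consider any locus $X$. If $L$ acts trivially on $V_1$, then $\Sigma_X\supset f(\Lambda\cap V_1)=M$. Otherwise $L$ acts on $V_1$ as $K_1\simeq Z_3$, without invariant vectors, and $X$ projects to a single point of $E_1$. Let $\gamma\in\Gamma_X$ have $f(\gamma)\in M$. After multiplication by an element of $L$, its linear part is trivial on $V_1$. It also fixes that point of $E_1$, so it lies in $\Gamma_0$ and $f(\gamma)=1$. Hence there is no locus of type II.

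\paragraph{Case 2b: $R\simeq\Delta(27)$.}
Here $V=V_1$. Since $\omega\in K$, the map $f$ induces a surjection $\Lambda/(1-\omega)\Lambda\to M$, whose kernel $Y$ has order 3. The group $R$ acts trivially on $M$ and on $Y$. By (ii), $r\to r-1$ is a nonzero $\Pi$-equivariant homomorphism from $R$ to the irreducible module ${\rm Hom}(M,Y)$. Therefore
\begin{equation}
R/Z\simeq{\rm Hom}(M,Y).
\end{equation}
It follows that $K$ acts on $R/Z$ by signs, so $K/R$ is a 2-group by (ii). It also follows that an element of $\Pi$ whose image in $Q$ has order 4 acts irreducibly on $R/Z$.

Suppose that $X$ is of type I. If $|L|$ were prime to 3, then $(*)$ would give $\Sigma_X\supset f(\Lambda\cap V^L)=M$. So $L\cap R\ne1$. This subgroup is normalized by an element acting irreducibly on $R/Z$. It is thus $Z$ or $R$, and it contains $\omega$.

The 18 loci in the orbit of $X$ are therefore distinct $K$-orbits among the 27 fixed points of $\omega$ on the torus $\mathbb R^6/(\Lambda\cap\ker f)$. These points form an affine space over $\mathbb F_3$. By (ii), some $r\in R$ acts on it nontrivially, and so fixes at most nine points. The number of $K$-orbits is then at most $9+18/3=15$. Hence there is no locus of type I.

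All cases are now excluded, and (C) is proved.

\section{$T^6/Z_6\times S^1/Z_2$ and $T^d/Z_2$ orbifolds}

\subsection{$\Sigma(72\times3)$}

One more dimension supplies the missing locus. The matrices of $\Sigma(72\times3)$ can be written over $\mathbb Q(\omega)$ \cite{GL}, so they preserve a $\mathbb Z[\omega]$-lattice in $\mathbb C^3$. Thus $\Sigma(72)$ acts on $T^6/Z_6$ with the twist $-\omega$. As in section \ref{sec:72}, $M$ fixes none of the 21 $Z_2$ points. The possible orbit sizes not exceeding 21 are then 9, 12 and 18. Hence $21=9+12$, with the stabilizers $Q$ and $S_3$.

Let $\Sigma(72)/\Sigma(36)\simeq Z_2$ exchange the ends of an additional $S^1/Z_2$. The product orbifold has orbits of 9 and 12 fixed intervals. The 18 endpoints of the nine intervals have the stabilizer $Z_4$.

The irreducible representations on which $\omega$ acts as $\omega$ are ${\bf 3}_k={\bf 3}\otimes{\bf 1}_k$ and ${\bf 6}={\bf 3}\otimes{\bf 2}$, where ${\bf 1}_k$ $(k=0,\dots,3)$ and ${\bf 2}$ now denote the representations of $Q$. Their restrictions to $Q$ are ${\bf 1}_k+{\bf 2}$ and ${\bf 2}+\sum_k{\bf 1}_k$. We induce from the trivial character of $Q$, the sign character of $S_3=\langle a,t^2\rangle$, and a faithful character of $Z_4$, each extended by $\chi(\omega)=\omega$. The results are
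\begin{equation}
{\bf 9}={\bf 3}_0+{\bf 6},\qquad {\bf 12}=\sum_k{\bf 3}_k,\qquad {\bf 18}={\bf 6}+\sum_k{\bf 3}_k .
\end{equation}
So the triplet ${\bf 3}_0={\bf 9}+{\bf 12}-{\bf 18}$ is realized for $d=7$.

\subsection{Arbitrary finite groups}

Let $G$ be any finite group, and let $A$ be any Abelian normal subgroup, possibly trivial. Take $d=|G/A|$, label the coordinates of the cubic orbifold $T^d/Z_2$ by the elements of $P$, and let $P$ act by left multiplication. The fixed points correspond to the subsets of $P$, and every subgroup is its own stabilizer. By section \ref{sec:mono}, every representation of $G$ is realized, using isolated fixed points only. This proves (D).

\section{Conclusion}

We have decided, for every finite subgroup of $U(3)$, whether it can arise as the symmetry of three chiral generations from orbifold geometry, $Z_N$ charges and mass terms in at most ten spacetime dimensions. The only obstructed groups are $\Sigma(72\times3)$, $\Sigma(216\times3)$, $\Sigma(168)$ and $\Sigma(360\times3)$, up to phases. The obstruction holds for Abelian and non-Abelian point groups, with or without roto-translations, and for any number of heavy fields.

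For all other groups, $(S^1/Z_2)^6$ accommodates any spectrum. This removes the constraints on representations left in \cite{ACKOS}, and adds the classes of $T'$, $O'$, $A_5$, $A_5'$ and $\Sigma(36\times3)$. In these classes each localized field is only moved and rephased by the symmetry, yet the light generations transform by matrices that are not monomial in any basis.

Our constructions establish the symmetry and the light spectrum of the effective theory. We have not addressed supersymmetry, anomaly cancellation, vacuum alignment or an embedding in string theory. Such requirements may restrict the list further, but within the same rules they cannot restore the four excluded classes.

\end{document}
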